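# Asymptotic Behavior of Iterative Proportional Fitting with Inconsistent Margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterative proportional fitting (IPF) rescales a table to match prescribed margins in turn. When no table has all the margins, IPF has long been expected to settle on a limit cycle, as it does when there are two margins. The same is expected of the MART and OSEM algorithms of tomography under noisy data. We show that this is false for all three. There are strictly positive, pairwise consistent two-way margins of a three-way table for which IPF, started from the uniform table, approaches no cycle of any length. Even the time average of the iterates has no limit, and the failure survives small changes in the data and the start. The proof treats parts of the table as Bayesian posteriors and, following Esponda, Pouzo and Yamamoto, describes them by the frequencies of past states. These frequencies follow the best-response dynamics of a game in which they cannot settle.

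## 1 Introduction

A standard way to fit a nonnegative array to several sets of totals is to rescale it so that it matches the first set, then the second, and so on, repeatedly. If some table supported on the starting table has all the prescribed totals, the procedure converges (Csiszár, 1975). But totals often come from different sources or are measured with noise, and then no such table need exist.

The procedure appears under several names. Statisticians call it iterative proportional fitting (Deming and Stephan, 1940), and in optimal transport it is the multimarginal Sinkhorn algorithm. In image reconstruction it is a special case of both the multiplicative algebraic reconstruction technique, MART (Gordon, Bender and Herman, 1970), and ordered-subsets expectation maximization, OSEM (Hudson and Larkin, 1994).

With inconsistent data, these algorithms are observed to approach a limit cycle: the tables obtained at any fixed position in the sweep converge. Whether this must happen has been asked for MART and its block versions (Byrne, 1996, 2008) and for IPF (Vomlel, 1999, 2004). For IPF with two margins the answer is yes (Gietl and Reffel, 2013; Aas, 2014; Brossard and Leuridan, 2018). To our knowledge, the question has remained open for three or more margins, and for MART and OSEM.

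This paper answers it in the negative. The main result, Theorem 3, concerns the textbook setting of a three-way table, its three two-way margins, and a uniform start. The margins are strictly positive and any two of them are compatible. Yet the iterates do not converge even on average, which excludes cycles of every length. We also give an explicit example with eighteen cells.

The key idea comes from the study of misspecified learning by Esponda, Pouzo and Yamamoto (2019, henceforth EPY). They show that a Bayesian posterior concentrates on the models that best fit the *frequency* of past actions, whether or not that frequency converges. The belief can then be eliminated. What remains is a differential inclusion for the frequency, whose solutions may cycle (their Theorems 1 and 2 and Example 2).

An IPF step has the form of Bayes' rule, since it multiplies each cell by a factor and renormalizes. We construct tables in which three pairs of cells act as posteriors, each receiving evidence about the past states of the next pair. The main difficulty is that cells in a common block affect one another symmetrically. We use the inconsistency of the margins to break this symmetry: it lets a cell be negligible in one block and dominant in another.

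The frequencies in our construction follow the best-response dynamics of Jordan's (1993) three-player game, whose cycle was analyzed by Gaunersdorfer and Hofbauer (1995). Hofbauer, Sorin and Viossat (2009) established the general link between time averages of multiplicative updating and best-response dynamics. Our passage to three-way tables is in the spirit of De Loera and Onn (2006), although we must preserve an algorithm's trajectory and not only a polytope. All the facts we need are proved below.

Two related results help to place ours. Cyclic Euclidean projections onto hyperplanes always approach a limit cycle (Tanabe, 1971), so the failure here comes from the entropic geometry. Wang (2026) showed that AdaBoost, another method based on entropy projections, need not approach a cycle. AdaBoost chooses its projections greedily and discontinuously, whereas IPF iterates one fixed smooth map.

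Section 2 describes the setting. Section 3 characterizes the tables in terms of frequencies, and Section 4 analyzes the frequencies. Section 5 contains the nonconvergence results, and Section 6 applies them to MART and OSEM.

## 2 The environment

*Tables and margins.* An **instance** consists of a finite set of cells, three partitions of that set, and a target $q(B)>0$ for each block $B$. Blocks of the $j$th partition have **type** $j$, and types are read modulo 3. A set that occurs in two partitions counts as two blocks. A table $p$ gives each cell a positive mass, and $p(B)$ is the total mass of $B$.

*The algorithm.* Step $j$ multiplies the cells of each type-$j$ block $B$ by the **factor** $q(B)/p(B)$. A **sweep** consists of steps 1, 2, 3, and $p_t$ is the table after $t$ sweeps. Multiplying all type-$j$ targets by a constant only rescales the table after step $j$. We therefore need not require the three sets of targets to have equal totals.

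**Definition 1.** A run **approaches a limit cycle** if, for some $h\ge1$, each of the sequences $(p_{ht+l})_t$, $0\le l<h$, converges. It **converges on average** if $\bar p_t=t^{-1}\sum_{s<t}p_s$ converges.

The usual conjecture is that every run approaches a limit cycle with $h=1$. A run that approaches a limit cycle of any length converges on average.

*Perturbed runs.* We allow small errors throughout, so that the results apply to nearby instances.

**Definition 2.** An **$\eta$-run** starts from a table $p_0$ with $|\log(p_0(B)/q(B))|\le\eta$ for every type-3 block. Each of its factors has the form $e^\theta q(B)/p(B)$, where $\theta\in[-\eta,\eta]$ may vary arbitrarily across blocks and steps.

An exact run is an $\eta$-run from the end of its first sweep onward. Every finite $\eta$-run can be extended to an infinite one.

**Lemma 1.** *Fix an instance and $\eta,\pi>0$. There is $\Lambda\ge1$ such that, in every $\eta$-run with $\min p_0\ge\pi$, every block has mass at least $1/\Lambda$ before its update and every factor is at most $\Lambda$.*

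*Proof.* See Appendix A.1. ∎

*A family of instances.* Fix a small $\beta>0$ and integers $2\le m\le n$, both congruent to 2 modulo 6. Define
$$q_k=\begin{cases}\beta^{-4}&k\equiv1 \pmod 3,\\ \beta^{-2}&\text{otherwise,}\end{cases}\qquad b_1=\beta^{-1},\qquad b_k=\beta^2q_{k-1}\quad(k\ge2).$$
Put $\rho_0=\beta^{-1}$ and $g_0=1$. For $k\ge1$, put $\rho_k=\beta^2b_k$ and $g_k=q_k/b_k$. Then
$$\rho_{k-1}g_{k-1}=b_k\quad(1\le k\le n),\qquad b_m=b_n=\beta^{-2},\qquad g_m=g_n=1. \tag{1}$$

For each $i\in\mathbb Z/3$ there are cells $x_i,a_i,c_i,r_i^0,\dots,r_i^n$ and the following blocks:

- $N_i=\{x_i,a_i\}$, of type 3, with target $1$.
- $C_i=\{a_i,c_i\}$, of type 2, with target $\beta^{-2}$.
- $L_i^0=\{x_i,r_i^0\}$, of type 2, with target $\beta^{-1}+\frac12$.
- $L_i^k=\{r_i^{k-1},r_i^k\}$ for $1\le k\le n$, of type $k+2$, with target $q_k$. In addition, $a_i$ belongs to $L_i^m$ and $x_{i-1}$ belongs to $L_i^n$.
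- A singleton block for each cell and each type in which that cell has not yet been placed. Its target is $\beta^{-2}$ for $c_i$ and $\rho_k$ for $r_i^k$.

Updating a singleton block **resets** its cell to the target. The cell $r_i^k$ is reset in the step just before $L_i^k$ is updated, and $c_i$ is reset in the step just before $C_i$ is updated.

**Example 1.** For $m=n=2$ there are eighteen cells. The blocks and targets for each $i$ are as follows.

| Step | Blocks | Targets |
|---|---|---|
| 1 | $\{r_i^1,r_i^2,a_i,x_{i-1}\},\ \{r_i^0\},\ \{c_i\}$ | $\beta^{-2},\ \beta^{-1},\ \beta^{-2}$ |
| 2 | $\{x_i,r_i^0\},\ \{a_i,c_i\},\ \{r_i^1\},\ \{r_i^2\}$ | $\beta^{-1}+\frac12,\ \beta^{-2},\ \beta,\ 1$ |
| 3 | $\{x_i,a_i\},\ \{r_i^0,r_i^1\},\ \{r_i^2\},\ \{c_i\}$ | $1,\ \beta^{-4},\ 1,\ \beta^{-2}$ |

From now on, constants in $O(\cdot)$ depend only on $n$, and $\beta$ is sufficiently small given $n$.

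## 3 Asymptotic characterization of tables

We regard the pair $(x_i,a_i)$ as a posterior over two hypotheses. Its log-odds and its **state** are
$$\xi_i(t)=\log\frac{p_t(x_i)}{p_t(a_i)},\qquad y_i(t)=\tanh\frac{\xi_i(t)}2\in(-1,1).$$
Since $N_i$ is updated at the end of each sweep, every $\beta^2$-run satisfies
$$p_t(x_i)=\tfrac12(1+y_i(t))+O(\beta^2). \tag{2}$$

We first describe the mechanism informally. The cell $x_i$ has a share of order $\beta$ in $L_i^0$, so the logarithm of that block's factor is about $-\beta y_i/2$. The blocks $L_i^1,\dots,L_i^n$ relay this signal. The cell $r_i^k$ is negligible in $L_i^k$ and dominant in $L_i^{k+1}$, so the signal changes sign at each stage and almost nothing flows back.

The signal reaches $a_i$ at stage $m$, where it cancels the effect of $x_i$ on its own odds. It reaches $x_{i-1}$ at stage $n$, where it acts as evidence for pair $i-1$. The next lemma makes this precise. Let $d_k=(k+1)/3$.

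**Lemma 2.** *There are $t_*$, depending only on $n$, and $D$, depending only on $\beta$ and $n$, such that every $\beta^2$-run satisfies $|\xi_i(t+1)-\xi_i(t)|\le D$ for all $t$, and, for $t\ge t_*$,*
$$\xi_i(t+1)-\xi_i(t)=-\frac\beta2\Big[y_i(t)-y_i(t-d_m)+y_{i+1}(t-d_n)\Big]+O(\beta^2).$$

*Proof.* See Appendix A.2. ∎

We now treat the initial odds as a fictitious past of length $t_0$ and define the **frequencies**
$$z_i(t)=\frac{Z_i(t)}{t+t_0},\qquad Z_i(t)=-\frac2\beta\,\xi_{i-1}(0)+\sum_{s<t}y_i(s).$$
The following result plays the role of EPY's Theorem 1. It locates each posterior using only the current frequency, without assuming that the frequency converges.

**Theorem 1.** *There are $\kappa\ge1$, depending only on $n$, and $t_0\ge120$, depending only on $\beta$ and $n$, such that every $\beta^2$-run satisfies*
$$\left|\frac{2\xi_i(t)}{\beta(t+t_0)}+z_{i+1}(t)\right|\le\kappa\beta\qquad\text{for all }i,t. \tag{3}$$
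*Moreover, with $\delta=2\kappa\beta$, whenever $|z_{i+1}(t)|\ge\delta$,*
$$|y_i(t)+\operatorname{sgn}z_{i+1}(t)|\le2e^{-\kappa\beta^2(t+t_0)/2}\le\tfrac16. \tag{4}$$

*Proof.* Sum the increments in Lemma 2. The terms $y_i(s)-y_i(s-d_m)$ telescope. The delay $d_n$ and the first $t_*$ sweeps contribute a bounded amount. Hence
$$\Big|\xi_i(t)+\frac\beta2Z_{i+1}(t)\Big|\le D'+\frac{\kappa\beta^2t}2,$$
where $\kappa$ depends only on $n$, and $D'$ only on $\beta$ and $n$. Choose $t_0\ge120$ with $\kappa\beta^2t_0/2\ge\max\{D',\log12\}$. This gives (3).

If $|z_{i+1}(t)|\ge2\kappa\beta$, then by (3) the sign of $\xi_i(t)$ is opposite to that of $z_{i+1}(t)$, and $|\xi_i(t)|\ge\kappa\beta^2(t+t_0)/2$. Since $1-|\tanh(\xi/2)|\le2e^{-|\xi|}$, (4) follows. ∎

## 4 Asymptotic characterization of frequencies

The frequencies satisfy
$$z(t+1)=z(t)+\frac{y(t)-z(t)}{t+t_0+1}.$$
By Theorem 1, $y(t)$ is essentially determined by $z(t)$. On a logarithmic time scale, the recursion is thus a discretization of the differential inclusion
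$$\dot z_i\in-S_\delta(z_{i+1})-z_i,$$
where $S_\delta(u)=\{\operatorname{sgn}u\}$ if $|u|>\delta$ and $S_\delta(u)=[-1,1]$ otherwise. These are perturbed best-response dynamics for three players in a ring, each of whom wants to differ from the next.

All rest points of the inclusion lie within $\delta$ of the origin in each coordinate. We keep the frequencies away from them with a Lyapunov function, which we apply directly to the discrete process. For $Z\in\mathbb R^3$, let
$$F_j(Z)=2Z_j+3Z_{j+1},\qquad V(Z)=\min\Big\{\max_jF_j(Z),\ \max_j\big(-F_j(Z)\big)\Big\}.$$
The function $V$ is continuous and positively homogeneous. It is unchanged by cyclic shifts and by $Z\mapsto-Z$. For $s>0$ we have $V(s,0,-s)=2s$.

**Theorem 2.** *Let $\beta$ be small enough that $\delta\le1/100$. Every $\beta^2$-run with*
$$V(\xi(0))\ge\beta t_0/4 \tag{5}$$
*has the following properties:*

*(i) $V(z(t))\ge1/2$ for all $t$;*

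*(ii) $\limsup_t|z_i(t)|\ge1/10$ for some $i$;*

*(iii) $\liminf_t|z_i(t)|\le\delta$ for every $i$.*

*Proof.* (i) We show by induction that $V(Z(t))\ge(t+t_0)/2$. For $t=0$ this is (5). Assume it holds at $t$, and write $V$, $M^+=\max_jF_j$ and $M^-=\max_j(-F_j)$ for the values at $Z(t)$. It suffices to show that $M^+$ and $M^-$ are both at least $V+\frac12$ one sweep later. By symmetry we need only treat $M^-$.

Each $F_j$ changes by at most 5 in a sweep, so the claim is immediate if $M^-\ge V+6$. Suppose that $M^-<V+6$, and choose $j$ with $F_j=-M^-$. Direct expansion gives
$$35Z_{j+2}=4F_{j+2}+9F_{j+1}-6F_j.$$
Both $F_{j+1}$ and $F_{j+2}$ are at least $-M^-$. One of them equals $M^+$, because $M^+\ge V>0>F_j$. Therefore
$$35Z_{j+2}\ge\min\{4M^+-3M^-,\ 9M^++2M^-\}\ge V-18.$$
Since $V\ge(t+t_0)/2$ and $t_0\ge120$, we obtain $z_{j+2}(t)\ge1/100\ge\delta$. By (4), $y_{j+1}(t)\le-5/6$. The increment of $F_j$ is then
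$$2y_j(t)+3y_{j+1}(t)\le-\tfrac12.$$
So $M^-$ rises by at least $\frac12$, which completes the induction.

(ii) This follows from (i) and $V(z)\le5\max_i|z_i|$.

(iii) Suppose that $|z_i(t)|\ge\delta$ for all large $t$. The increments of $z_i$ tend to zero, so $z_i$ eventually has a constant sign $s$. By (4), $y_{i-1}(t)\to-s$, and hence $z_{i-1}(t)\to-s$. Applying the same argument twice more gives $z_{i-2}(t)\to s$ and then $z_i(t)\to-s$. This contradicts the choice of $s$. ∎

## 5 Nonconvergence results

### 5.1 One-way margins with structural zeros

**Proposition 1.** *For all sufficiently small $\beta$, every $\beta^2$-run satisfying (5) has, for some $i$,*
$$\limsup_t\bar p_t(x_i)-\liminf_t\bar p_t(x_i)\ge1/25.$$
*In particular, it approaches no limit cycle. The vector of decay rates $t^{-1}\log p_t$ does not converge either.*

*Proof.* Take $i$ as in Theorem 2(ii). By (ii) and (iii), $z_i$ has two limit points at distance at least $9/100$. By (2), $\bar p_t(x_i)=\frac12(1+z_i(t))+O(\beta^2)+o(1)$, which gives the first claim.

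By (3), the upper limit of $2|\xi_{i-1}(t)|/(\beta t)$ is at least $1/10-\delta/2$, and its lower limit is at most $3\delta/2$. So $\xi_{i-1}(t)/t$ does not converge, which gives the last claim. ∎

To apply this to Example 1, start from any table that fits the type-3 targets and has $\xi(0)=(s,0,-s)$, with $s>\beta t_0/8$. All nearby starts and targets also produce $\beta^2$-runs satisfying (5).

Indexing each cell by its three blocks turns the example into a $9\times12\times12$ table with structural zeros and prescribed one-way margins. This is the three-way counterpart of the matrix problem in which a limit cycle is always approached. Three is therefore the smallest number of margins for which the conjecture fails.

### 5.2 Positive tables and a uniform start

We now remove the structural zeros, the special start, and all disagreement between pairs of margins.

Consider tables on a full product $\mathcal I\times\mathcal J\times\mathcal K$, whose index values we call **levels**. Steps 1, 2, 3 fit the two-way margins $q_1(J,K)$, $q_2(I,K)$, $q_3(I,J)$. Their blocks are the lines parallel to the three axes. The margins are **pairwise consistent** if any two induce the same one-way margin on their common index.

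**Theorem 3.** *There are finite sets $\mathcal I,\mathcal J,\mathcal K$ and pairwise consistent two-way margins with strictly positive integer entries such that IPF, started from the uniform table, does not converge on average. In particular, it approaches no limit cycle. The same holds for all sufficiently close margins and starting tables.*

The proof begins with margins that contain zeros. Take a tripartite graph on the levels, with positive edge weights, in which every edge lies in a triangle. It defines an instance. The cells are the triangles, and each edge gives the block of triangles containing it, with the edge's weight as target. Edges $JK$, $IK$ and $IJ$ have types 1, 2 and 3. Extending the weights by zero gives three two-way margins, which we denote by $q^0$.

**Lemma 3.** *The instance of Section 2 with $(m,n)=(20,38)$ arises from such a graph. The six cells $x_i,a_i$ have distinct $\mathcal K$-levels.*

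*Proof.* See Appendix A.3. ∎

Call a triangle **isolated** if it shares no edge with another triangle. Its three blocks are singletons, so adding it does not affect the runs on the other cells. It does affect the one-way margins and the first sweep from the uniform table. In that sweep, lines with zero target are set to zero.

**Lemma 4.** *Let $\xi^*\in\mathbb R^3$. The graph in Lemma 3 can be enlarged, creating only isolated triangles, so that:*

*(i) the margins $q^0$ are pairwise consistent;*

*(ii) the table $p^*$ obtained from the uniform table after one sweep is positive exactly on the triangles and has log-odds $\xi^*$.*

*If $\beta$ and the numbers $e^{\xi_i^*}$ are rational, all weights can be taken rational.*

*Proof.* See Appendix A.4. ∎

*Proof of Theorem 3.* Fix a small rational $\beta$ and a vector $\xi^*$, with rational $e^{\xi_i^*}$, such that $V(\xi^*)>\beta t_0/4$. Take $q^0$ and $p^*$ from Lemma 4. We claim that IPF fails to converge on average whenever the margins $q$ are strictly positive and close enough to $q^0$, and the start is close enough to uniform.

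Let $p_0$ be the table after the first sweep. It tends to $p^*$ as the margins and the start approach $q^0$ and the uniform table. Indeed, the denominators in steps 1 and 2 have positive limits, and so do those in step 3 on lines that are edges. On the other lines of step 3, the entries are bounded by targets that tend to zero.

Thus, when the data are close enough, the restriction of $p_0$ to the triangles is a valid start for a $\beta^2$-run of the graph's instance. It satisfies (5), and its entries are at least $\pi$, where $\pi$ is half the smallest positive entry of $p^*$. Let $\Lambda$ be given by Lemma 1. Let $\omega$ bound both the entries of $p_0$ off the triangles and the targets off the edges. We can make $\omega$ arbitrarily small.

We show by induction over steps that the triangles follow a $\beta^2$-run and that every other cell has mass at most $\omega\Lambda^2$.

A cell that is not a triangle lies on a line that is not an edge. Any update of such a line leaves the cell with mass at most $\omega$, and this happens in every sweep at the same position. Each of the at most two intervening updates either does the same or multiplies the cell by at most $\Lambda$. So the bound $\omega\Lambda^2$ holds as long as the triangles have followed a $\beta^2$-run.

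Now consider the next update of a line that is an edge. Its triangles have total mass at least $1/\Lambda$. Its other cells have total mass at most $\omega\Lambda^2$ times the length of the line. If $\omega$ is small and $q$ is close to $q^0$, the factor is within $e^{\pm\beta^2}$ of the one prescribed by the graph's instance. This completes the induction.

Proposition 1 now proves the claim. Finally, let $q$ be $q^0$ plus the margins of a constant table with a small positive rational entry. These margins are strictly positive and pairwise consistent, and they lie in the open set just described. Clearing denominators only rescales the iterates. ∎

## 6 Relationship to MART and OSEM

Both algorithms seek a nonnegative solution $w$ of $Pw=d$, where $P$ is a nonnegative matrix and $d$ is a positive data vector. MART cycles through the equations $s$ and applies
$$w_e\leftarrow w_e\left(\frac{d_s}{(Pw)_s}\right)^{P_{se}}.$$
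OSEM divides the equations into subsets $S$, cycles through the subsets, and applies
$$w_e\leftarrow\frac{w_e}{\sum_{s\in S}P_{se}}\sum_{s\in S}P_{se}\frac{d_s}{(Pw)_s}.$$

**Proposition 2.** *There are a zero–one matrix $P$ and positive integer data $d$ for which MART and OSEM, started from a constant image, approach no limit cycle and do not converge on average. The matrix records three orthogonal parallel projections of a voxel array, and OSEM uses one subset per projection. The conclusion persists under small changes of the data and the start.*

*Proof.* Take the table of Theorem 3. Let $P$ be the incidence matrix of lines and cells, with rows ordered by type, and let $d$ be the margins. Each cell lies on exactly one line of each type. The OSEM update for a subset is therefore the corresponding IPF step. Lines of the same type are disjoint, so the consecutive MART updates for these lines also make up that step. ∎

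The subsets here are perfectly balanced, since each column sums to one within each subset. So the balance condition under which OSEM converges for consistent data does not ensure a limit cycle for inconsistent data.

Our examples have a very large dynamic range, and we make no claim about how often such behavior occurs with real data. They show that a general limit-cycle theorem requires restrictions beyond positivity, pairwise consistency and genericity of the data, and that averaging the iterates does not remove this need.

## A Appendix

### A.1 Proof of Lemma 1

The total mass never exceeds $M=e^\eta\sum_Bq(B)$, where the sum runs over all blocks. Every factor is therefore at least $\gamma=e^{-\eta}\min_Bq(B)/M$, and $\gamma\le1$.

Before its first update, a block has mass at least $\gamma^2\pi$. Before any later update, it has mass at least $\gamma^2e^{-\eta}q(B)$, because only two steps have passed since its previous update. These lower bounds on the masses give an upper bound on the factors. ∎

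### A.2 Proof of Lemma 2

Write the factor of $L_i^k$ in sweep $t$ as $g_k\exp v_i^k(t)$, and that of $C_i$ as $\exp u_i(t)$. The symbols $\theta,\theta'$ denote numbers in $[-\beta^2,\beta^2]$ that may change from line to line. The update of $N_i$ does not change $\xi_i$, and $g_0=g_m=g_n=1$. Hence
$$\xi_i(t)-\xi_i(t-1)=v_i^0(t)-v_i^m(t)+v_{i+1}^n(t)-u_i(t). \tag{6}$$

**Step 1. A bound independent of the start.** Each block $L_i^k$ or $C_i$ contains a cell that was reset in the preceding step. For the very first step, the condition on $p_0$ in Definition 2 serves the same purpose. The block's mass is thus bounded below by a positive constant depending only on $\beta$ and $n$. It is bounded above by the constant $M$ of Appendix A.1. All terms on the right of (6) are therefore bounded, which gives $D$.

**Step 2. Two identities.** Let $t\ge2$ and $k\ge1$. Write $v^k$ for $v_i^k(t)$, and $v^{k-1}$ for the value at the most recent update of $L_i^{k-1}$.

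When $L_i^k$ is updated, the cell $r_i^{k-1}$ was reset two steps earlier and has since passed through $L_i^{k-1}$. By (1), its mass is $b_k\exp(v^{k-1}+\theta)$. The cell $r_i^k$ has just been reset and has mass at most $2\beta^2b_k$.

If $k\in\{m,n\}$, the block also contains one or both of $a_i$ and $x_{i-1}$. Each has mass at most $2=2\beta^2b_k$, because the preceding step was step 3. Consequently
$$e^{-v^k}=e^{\theta'}\big(e^{v^{k-1}+\theta}+\zeta\big),\qquad0\le\zeta\le6\beta^2. \tag{7}$$

When $L_i^0$ is updated, $r_i^0$ has mass $\beta^{-1}e^\theta$ and $x_i$ has mass $X=p_{t-1}(x_i)\exp v_{i+1}^n(t)$. Hence
$$e^{-v_i^0(t)}=e^{\theta'}\,\frac{e^\theta+\beta X}{1+\beta/2}. \tag{8}$$

**Step 3. The signals become small.** Since $X\ge0$, (8) gives $v^0\le O(\beta)$. By (7), an upper bound $v^{k-1}\le O(\beta)$ implies a lower bound $v^k\ge-O(\beta)$. Likewise, a lower bound $v^{k-1}\ge-O(\beta)$ implies an upper bound $v^k\le O(\beta)$.

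By induction on $k$, after at most $n$ further sweeps we have $v^k\le O(\beta)$ for all even $k$, including $m$ and $n$. From then on, $x_i$ and $a_i$ have mass at most 2 when step 2 begins. So (8) gives $|v^0|=O(\beta)$. Also $u_i=O(\beta^2)$, because $c_i$ has just been reset and has mass $\beta^{-2}e^\theta$.

A second induction on $k$ using (7) shows that, after at most $n$ more sweeps,
$$|v^k|=O(\beta),\qquad v^k=-v^{k-1}+O(\beta^2)\qquad(1\le k\le n). \tag{9}$$

**Step 4. Conclusion.** By (2) and (9), $X=\frac12(1+y_i(t-1))+O(\beta)$. Taking logarithms in (8),
$$v_i^0(t)=\frac\beta2-\beta X+O(\beta^2)=-\frac\beta2\,y_i(t-1)+O(\beta^2).$$

The signal moves to the next sweep each time it enters a type-1 block. For $k\in\{m,n\}$, there are $d_k$ such blocks among $L_i^1,\dots,L_i^k$. Since $k$ is even, (9) yields $v_i^k(t)=v_i^0(t-d_k)+O(\beta^2)$ once $t$ exceeds a constant depending only on $n$. Substituting in (6) proves the lemma. ∎

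### A.3 Proof of Lemma 3

Let $\Gamma$ be the bipartite incidence graph of cells and blocks. Let $\mathcal I$, $\mathcal J$ and $\mathcal K$ be the sets of connected components that remain after deleting the blocks of type 1, 2 and 3, respectively. Each cell receives three coordinates $(I,J,K)$. The cells of a type-1 block share $(J,K)$, those of a type-2 block share $(I,K)$, and those of a type-3 block share $(I,J)$. Join each such pair of levels by an edge weighted by the block's target.

**Step 1. Components are small.** Deleting one type breaks each chain $L_i^0,\dots,L_i^n$ into pieces of at most two blocks. The components that contain some $x_i$ or $a_i$ have the following non-singleton blocks:

- In $\mathcal I$: $\{N_i,C_i,L_i^0,L_i^1\}$.
- In $\mathcal J$: $\{N_i,L_i^{m-1},L_i^m,L_{i+1}^{n-1},L_{i+1}^n\}$.
- In $\mathcal K$: $\{L_i^0,L_{i+1}^n\}$ for $x_i$, and $\{C_i,L_i^m,L_i^{m+1}\}$ for $a_i$.

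So any two cells in a component are joined within it by a path through at most five blocks. The last item also shows that the six cells $x_i,a_i$ have distinct $\mathcal K$-levels.

**Step 2. Cycles are long.** Removing the segments $L_i^1,\dots,L_i^{m-1}$ and $L_i^{m+1},\dots,L_i^{n-1}$ from $\Gamma$ leaves a forest. A cycle that enters one of these segments must traverse all of it. The segments have 19 and 17 blocks, so every cycle has at least 17 blocks. A connected union of at most three paths from Step 1 has at most 15 blocks and is therefore a tree.

**Step 3. Distinct blocks give distinct edges.** Suppose two cells share $(J,K)$. They are joined by a path that avoids type 2 and by a path that avoids type 3. By Step 2 these paths coincide, so they use only type-1 blocks. Each cell lies in only one type-1 block, so the two cells lie in the same one. The other types are symmetric. Since $\Gamma$ has no short cycles, two cells share at most one block, so distinct cells give distinct triangles.

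**Step 4. Every triangle is a cell.** Let the edges of a triangle come from blocks $B_1,B_2,B_3$ of types 1, 2, 3, and choose cells $e_j\in B_j$. By Step 1 there are paths from $e_1$ to $e_2$ avoiding type 3, from $e_2$ to $e_3$ avoiding type 1, and from $e_1$ to $e_3$ avoiding type 2.

Their union is a tree, so the three paths have a common vertex $w$. No block can lie on all three, so $w$ is a cell. The path from $w$ to $e_j$ lies in both of the paths that end at $e_j$, so it uses only blocks of type $j$. Thus $w\in B_1\cap B_2\cap B_3$, and $w$ is the given triangle. ∎

### A.4 Proof of Lemma 4

Each level occurs in two margins. Define its **discrepancy** as the difference between its two totals. We take type 2 minus type 3 for a level in $\mathcal I$, type 3 minus type 1 for a level in $\mathcal J$, and type 1 minus type 2 for a level in $\mathcal K$. The discrepancies of all levels sum to zero, and pairwise consistency means that each is zero.

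An isolated triangle with weights $(w_1,w_2,w_3)$ adds $w_2-w_3$, $w_3-w_1$ and $w_1-w_2$ to the discrepancies of its three levels. With suitable positive weights, it can therefore transfer any given amount from one of its levels to another and leave the third unchanged.

**Step 1. Balancing.** Add a new level $h$ to $\mathcal I$. For each old level $v$, add a level $u_v$ in an index set that contains neither $v$ nor $h$. Add one triangle on $v$, $u_v$ and a fresh level, and another on $u_v$, $h$ and a second fresh level. Choose their weights to transfer the discrepancy of $v$ through $u_v$ to $h$. All discrepancies other than that of $h$ now vanish. That of $h$ vanishes too, because the sum is zero.

No other triangles are created. A fresh level has only two neighbors. The only edges among the four neighbors of $u_v$ belong to its two intended triangles. Every neighbor of $h$ is fresh or of the form $u_v$. No edge has been added between old levels. So the new triangles are isolated.

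**Step 2. Setting the odds.** Let $Q(K)=\sum_Jq_1^0(J,K)$, which is positive. Starting from the uniform table, the table after steps 1 and 2 is
$$\frac{q_1^0(J,K)\,q_2^0(I,K)}{Q(K)}.$$
After step 3 it is positive exactly on the triangles. That step multiplies $x_i$ and $a_i$ by the same factor, so the resulting log-odds are
$$\log\frac{q(L_{i+1}^n)\,q(L_i^0)}{q(L_i^m)\,q(C_i)}+\log\frac{Q(K(a_i))}{Q(K(x_i))}.$$

Attaching to a level $K$ a triangle with two fresh levels and three equal weights $T$ raises $Q(K)$ by $T$. It changes no discrepancy and creates no other triangle. The six levels $K(x_i)$ and $K(a_i)$ are distinct, so we can give the three ratios $Q(K(a_i))/Q(K(x_i))$ any positive values. We choose them to obtain $\xi^*$. Both steps preserve rationality. ∎
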